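\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\title[Inclusion relations without choice]{Without choice, the inclusion relation can recover a countable model of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}
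\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tc}{tc}

\begin{document}

\begin{abstract}
Hamkins and Kikuchi proved that the countable models of $\ZF$ all have the same inclusion relation up to isomorphism, apart from the $\omega$-standard models with an amorphous set, and they asked whether these exceptional models also share a single inclusion relation. We show that this fails in an extreme way. Every countable transitive model of $\ZFC$ has an extension $M\models\ZF$ with the same ordinals such that $M$ itself can be recovered, by a fixed procedure, from the isomorphism type of $\tup{M,\of}$. We give a complete invariant for the inclusion relations of all countable models of $\ZF$, and we show that there are continuum many of them as soon as $\ZF$ has an $\omega$-standard model. Given enough transitive models, they do not form a Borel class. We also remove the hypothesis $\diamondsuit$ from the Hamkins--Kikuchi theorem on $\omega_1$-like models, answering their other open question.
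\end{abstract}

\maketitle

\section{Introduction}

\noindent
How much of a model of set theory $\tup{M,\in^M}$ survives when one retains only its inclusion relation $\of^M$? At the level of first-order logic, nothing does. Hamkins and Kikuchi~\cite{HK16} showed that the theory of $\tup{M,\of^M}$ is always that of an unbounded atomic relatively complemented distributive lattice, which they call \emph{set-theoretic mereology}. In~\cite{HK17} they proved that for countable models of $\ZFC$ even the isomorphism type is always the same, namely that of the countable saturated model of this theory.

Their theorem covers every countable model of $\ZF$ except the $\omega$-standard models containing an \emph{amorphous} set, an infinite set with no partition into two infinite parts. Those models have unsaturated inclusion relations, and their classification was left open.

\begin{question}[{\cite[question 10]{HK17}}]\label{Q.amorphous}
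Is there only one isomorphism type among the inclusion relations of countable $\omega$-standard models of $\ZF$ containing an amorphous set?
\end{question}

The two general problems of that paper thus also remained open for countable models of $\ZF$.

\begin{question}[{\cite[questions 1 and 2]{HK17}}]\label{Q.general}
Which lattices are inclusion relations of models of set theory, and how much does the lattice reveal about the model?
\end{question}

We shall see that the inclusion relation can reveal everything. Two structures are \emph{potentially isomorphic} if there is a nonempty family of finite partial isomorphisms between them with the back-and-forth property. Consider the following sentence of set theory, which we call \emph{power set universality}.
\begin{quote}
($\PU$) Every atomic Boolean algebra is potentially isomorphic to the power set algebra $\Pow(X)$ of some set $X$.
\end{quote}
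Applied to the algebra of finite and cofinite subsets of $\omega$, it produces an amorphous set.

\begin{maintheorems*}\
\begin{enumerate}
\item Two countable models of $\ZF$ have isomorphic inclusion relations if and only if they have the same power set algebras up to isomorphism.
\item Every countable model of $\ZFC$ has an extension with the same ordinals satisfying $\ZF+\PU$.
\item The inclusion relation of a countable $\omega$-standard model of $\ZF+\PU$ determines its well-founded part. In particular, countable transitive models of $\ZF+\PU$ with isomorphic inclusion relations are equal.
\item Suppose that $\ZF$ is consistent. Up to isomorphism, its countable models have exactly $2^{\aleph_0}$ inclusion relations if it has an $\omega$-standard model, and exactly one otherwise.
\item If the heights of the countable transitive models of $\ZF$ are unbounded in $\omega_1$, then the inclusion relations of countable models of $\ZF$ do not form a Borel class. So no sentence of $L_{\omega_1,\omega}$ characterizes them.
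\item Every consistent extension of $\ZF$ has $2^{\aleph_1}$ many $\omega_1$-like models with pairwise non-isomorphic inclusion relations.
\end{enumerate}
\end{maintheorems*}

Statement (1) is an easy back-and-forth argument (theorem~\ref{T.spectrum}), and the real work lies in finding out how much the invariant can vary. We code arbitrary sets into atomic Boolean algebras in section~\ref{S.coding} and prove (2) by class forcing in theorem~\ref{T.PU}. Together these yield (3) and (4) (theorem~\ref{T.recover} and corollary~\ref{C.count}). So question~\ref{Q.amorphous} has a negative answer whenever there are any models of the kind it asks about. Statements (3) and (5) address question~\ref{Q.general}. The latter (theorem~\ref{T.nonBorel}) rules out any analogue for $\ZF$ of the saturation criterion for $\ZFC$, although we can say exactly which principal ideals arise (corollary~\ref{C.local}). Statement (6), which is theorem~\ref{T.omega1}, was proved for the theory $\ZFC$ under $\diamondsuit$ in \cite[theorem 14]{HK17}, and \cite[question 15]{HK17} asks whether $\diamondsuit$ is needed. Our metatheory is $\ZFC$ throughout.

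Several ingredients have precedents. The idea of copying a given structure into a choiceless model so that it acquires few subsets goes back to Fraenkel and Mostowski, and was developed for $\ZF$ by Plotkin~\cite{Plo69}. The closest work to ours is that of Mendick and Truss~\cite{MT03} on sets of arbitrary ordinal rank in a Morley-style hierarchy. In the presentation of~\cite[\S4]{Tru19}, superatomic algebras are realized as power sets in permutation models, with elements of the algebra serving as supports. A single step of our forcing does the same for arbitrary atomic algebras, with sets of Cohen sets in place of urelements, as in the Jech--Sochor theorem. To reach $\PU$ one must also treat the algebras that the construction itself creates. For this we iterate, following the pattern of Karagila~\cite{Kar19,Kar20}, in which homogeneity makes each rank of the universe stabilize. Countable Boolean algebras are well known to carry a great deal of information~\cite{Ket78,CG01}, but we need a coding that works in $\ZF$ for sets that cannot be well-ordered, and so we give one directly.

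\section{The spectrum of a model of set-theoretic mereology}

If $L$ is a model of set-theoretic mereology and $a\in L$, then the principal ideal $L\restrict a=\{b\in L\mid b\leq a\}$ is an atomic Boolean algebra. The \emph{spectrum} of $L$ is the set of isomorphism types of these algebras. For $L=\tup{M,\of^M}$ they are the power set algebras $\Pow(X)^M$, viewed from outside $M$.

Call $L$ \emph{repetitive} if for all $a,b\in L$ there is $a'$ disjoint from $b$ with $L\restrict a'\cong L\restrict a$. The inclusion relation of a model $M\models\ZF$ is repetitive, as witnessed by $a'=a\times\{b\}$. So is that of $V_\theta^M$, for any limit ordinal $\theta$ of $M$.

\begin{theorem}\label{T.spectrum}
Countable repetitive models of set-theoretic mereology are isomorphic if and only if they have the same spectrum. In particular, this holds for the inclusion relations of countable models of $\ZF$.
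\end{theorem}

\begin{proof}
Suppose that $L$ and $L'$ have the same spectrum, that $f:L\restrict a\cong L'\restrict a'$, and that $b\in L$. There are $c'\in L'$ disjoint from $a'$ and an isomorphism $h:L\restrict(b-a)\cong L'\restrict c'$. Then $x\mapsto f(x\wedge a)\vee h(x-a)$ is an isomorphism of $L\restrict(a\vee b)$ with $L'\restrict(a'\vee c')$ extending $f$. Symmetrically, we can add any element of $L'$ to the range. Starting from $a=a'=0$ and alternating these steps, we obtain $L\cong L'$. The converse is immediate.
\end{proof}

For the models of $\ZF$ covered by the Hamkins--Kikuchi theorem, the spectrum consists of the finite algebras and a single infinite one, the countable saturated atomic algebra.

\section{Coding sets in atomic Boolean algebras}\label{S.coding}

We work in $\ZF$ until the end of the proof of lemma~\ref{L.coding}. Let $L$ be an atomic Boolean algebra or a model of set-theoretic mereology. We say that $b$ \emph{bounds} $c$ if $c\leq b$. An element is \emph{finite} if it is a join of finitely many atoms, and \emph{amorphous} if it is infinite but is not the join of two disjoint infinite elements. We define an increasing sequence of ideals, in the manner of Cantor and Bendixson.
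\begin{itemize}
\item $I_0$ consists of the elements bounding no amorphous element.
\item An element $b$ has \emph{level} $\xi$ if it is an atom modulo $I_\xi$. That is, $b\notin I_\xi$, and for each $c\leq b$ one of $c$ and $b-c$ is in $I_\xi$.
\item $I_{\xi+1}$ is generated by $I_\xi$ and the elements of level $\xi$. At limits we take unions.
\end{itemize}
An element has at most one level. A member of $I_{\xi+1}$ is a finite join of atoms modulo $I_\xi$, so it cannot bound infinitely many disjoint elements of level $\xi$. If nothing has level $\xi$, then the ideals are constant from $\xi$ on. So the levels occurring in $L$ form an ordinal, which we denote by $\ell(L)$.

Suppose that $b$ has level $\xi$. A \emph{core} of $b$ is an element $c\leq b$ also of level $\xi$. The meet of two cores is a core, and exactly one piece of any finite partition of $b$ is a core. We say that $b$ is \emph{marked} if every core of $b$ bounds an infinite member of $I_0$. By recursion on the level $\xi$, we assign to $b$ a set $\val(b)$, its \emph{value}. Let $A(b)$ be the set of pairs $(\eta,z)$ with $\eta<\xi$ such that every core of $b$ bounds a marked element of level $\eta$ and value $z$. If these pairs have a largest first coordinate $\rho$, put
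$$\val(b)=\{z\mid(\rho,z)\in A(b)\},$$
and otherwise put $\val(b)=\emptyset$. Inductively, $\val(b)$ has rank at most $\xi$. Since cores are closed under meets, a core of $b$ has the same value as $b$, and it is marked just in case $b$ is.

Let $\Val(L)$ be the set of values of elements of $L$. It depends only on the isomorphism type of $L$. An induction on $\xi$ shows that all these notions are local: for $b\leq a$, they have the same meaning in $L\restrict a$ as in $L$. We write $\ell(a)$ for $\ell(L\restrict a)$.

\begin{lemma}[$\ZF$]\label{L.coding}
There is a definable operation assigning to every set $x$ an atomic Boolean algebra $B_x$ whose unit has level $\rank(x)+1$ and value $x$.
\end{lemma}

\begin{proof}
Given a nonempty family $\tup{C_i\mid i\in I}$ of nontrivial atomic Boolean algebras, consider the product $\prod_{(i,n)\in I\times\omega}C_i$. Call an element \emph{small} if all but finitely many of its coordinates are $0$, and \emph{large} if its complement is small. The small and large elements form an atomic Boolean algebra, which we call the \emph{sum} of the family. We identify each factor with a principal ideal of the sum and call it a \emph{summand}. For every $i$, each large element bounds infinitely many of the copies of $C_i$.

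Let $D$ be the algebra of eventually periodic subsets of $\omega$. It is infinite and atomic and has no amorphous element. By recursion, let $O_\xi$ be the sum of the two-element algebra and the algebras $O_\eta$ for $\eta<\xi$. Thus $O_0$ is the finite-cofinite algebra. For $\xi>\rank(y)$, again by recursion on $\xi$, let $B(y,\xi)$ be the sum of
$$D,\qquad O_\eta\ \ (\eta<\xi),\qquad B(z,\rank(y))\ \ (z\in y).$$

We claim first that in both $O_\xi$ and $B(y,\xi)$, the ideal $I_\xi$ consists exactly of the small elements. It follows that the unit has level $\xi$, and that its cores are the large elements. By induction, the unit of each summand lies in $I_0$ or has level below $\xi$, so the small elements are in $I_\xi$. If $\xi=0$, then the algebra is $O_0$, whose large elements are amorphous and hence not in $I_0$. If $\xi>0$, then for each $\eta<\xi$ a large element bounds infinitely many disjoint copies of $O_\eta$, so it is not in $\bigcup_{\eta<\xi}I_{\eta+1}=I_\xi$. This proves the claim. In particular, an element of level below $\xi$ is small, and so it has a core inside a single summand.

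Next, every infinite element of $O_\xi$ bounds an amorphous element. A small one has an infinite piece in some summand $O_\eta$, to which induction applies, and a large one either is amorphous or bounds a copy of $O_0$. So $O_\xi$ has no marked elements. Neither does $D$, in which nothing has a level. The unit of $B(y,\xi)$, however, is marked, because each of its cores bounds a copy of $D$.

Finally, we show by induction on $\xi$ that the unit of $B(y,\xi)$ has value $y$. Let $\rho=\rank(y)$. A marked element $c$ of level $\eta<\xi$ has a core in some summand, and by the previous paragraph this summand must be a copy of $B(z,\rho)$ for some $z\in y$. So $\eta\leq\rho$. If $\eta=\rho$, then this core is also a core of the unit of $B(z,\rho)$, and so $\val(c)=z$. Conversely, for each $z\in y$, every large element bounds a copy of $B(z,\rho)$, so that $(\rho,z)\in A(1)$. Hence $\val(1)=y$. This includes the case $y=\emptyset$, in which $A(1)$ is empty.

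Now put $B_x=B(x,\rank(x)+1)$.
\end{proof}

We need to compare these notions as computed inside and outside a model. If $N\models\ZF$ is $\omega$-standard, we identify its well-founded part $\WF(N)$ with a transitive set. Let $o(N)$ be the set of ordinals in $\WF(N)$, the \emph{standard} ordinals of $N$. There is no least nonstandard ordinal of $N$.

\begin{lemma}\label{L.absolute}
Let $N$ be an $\omega$-standard model of $\ZF$, and let $L$ be either $\tup{N,\of^N}$ or an atomic Boolean algebra of $N$, viewed externally.
\begin{enumerate}
\item For $\xi<o(N)$, an element has level $\xi$ in $L$ if and only if $N$ thinks so, and in that case $N$ computes its value correctly.
\item $\ell(L)\leq o(N)$, and so $\Val(L)\of\WF(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By locality, we may assume that $L$ is an algebra of $N$. Since $N$ is correct about finiteness, induction on $\xi<o(N)$ shows that it computes correctly the ideal $I_\xi$, the elements of level $\xi$, which of them are marked, and their values. This gives (1).

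If (2) fails, then some $b$ has level exactly $o(N)$. It then bounds elements of every standard level, so by (1) the ordinal $\ell(b)^N$ is nonstandard. Choose a nonstandard $\eta$ with $\eta+1<\ell(b)^N$. Then $b\notin I_{\eta+1}^N$, and so $b$ splits into two elements outside $I_\eta^N$. But $I_\eta^N$ includes $I_\xi$ for each standard $\xi$, and hence includes $I_{o(N)}$. So $b$ is not an atom modulo $I_{o(N)}$, a contradiction.
\end{proof}

\section{Models of power set universality}\label{S.forcing}

We now turn all atomic Boolean algebras into power sets.

\begin{theorem}\label{T.PU}
Every countable model $M\models\ZFC$ has a countable extension $N\models\ZF+\PU$ with the same ordinals. For any given ordinal $\zeta$ of $M$, we can arrange that $V_\zeta^N=V_\zeta^M$.
\end{theorem}

Since the ordinals are the same, $N$ is $\omega$-standard if $M$ is, and well-founded if $M$ is. The proof occupies this section. We argue in the ground model, which we call $V$. As usual, the argument applies to ill-founded countable models by forming the extension from equivalence classes of names. All forcing extensions are equipped with a predicate for $V$.

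We define a finite-support iteration $\tup{\bP_\alpha,\dot\bR_\alpha\mid\alpha\in\Ord}$, and we write $W_\alpha=V[G_\alpha]$ for the extension by $\bP_\alpha$. Stage $\alpha$ will produce a set $S_\alpha\in W_{\alpha+1}$. Let $s_\alpha=\tup{S_\eta\mid\eta<\alpha}$ and
$$N_\alpha=V(s_\alpha)=\bigcup_{\xi\in\Ord}L\bigl((V_\xi)^V\cup\tc(\{s_\alpha\})\bigr).$$
This is the least inner model of $\ZF$ in $W_\alpha$ that includes $V$ and contains $s_\alpha$. Each of its elements is definable in $W_\alpha$ from $s_\alpha$ and finitely many members of $V\cup\tc(s_\alpha)$; see~\cite{Gri75}. The models $N_\alpha$ increase with $\alpha$.

Here is stage $\alpha$. In $V$, let $\kappa_\alpha$ be the least uncountable regular cardinal that exceeds $|V_\zeta|$, $|\bP_\alpha|$ and all earlier $\kappa_\eta$, and is forced by $\bP_\alpha$ to exceed the number of sets of rank below $\alpha$. Let $\bQ_\alpha=(2^{<\kappa_\alpha})^V$, ordered by extension. In $W_\alpha$, let $\mathcal B_\alpha$ be the set of atomic Boolean algebras in $N_\alpha$ of rank below $\alpha$, and let
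$$E_\alpha=\{(B,a,n)\mid B\in\mathcal B_\alpha,\ a\text{ is an atom of }B,\ n\in\omega\}.$$
The forcing $\bR_\alpha$ consists of the finite partial functions from $E_\alpha$ to $\bQ_\alpha$, ordered by coordinatewise extension. It adds pairwise distinct functions $c_{B,a,n}:\kappa_\alpha\to2$. For atoms $a$ and arbitrary elements $b$ of $B\in\mathcal B_\alpha$, put
\begin{align*}
x_{B,a}&=\{c_{B,a,n}\mid n\in\omega\},\\
X_{B,b}&=\{x_{B,a}\mid a\text{ is an atom below }b\},\\
S_\alpha&=\{X_{B,b}\mid B\in\mathcal B_\alpha,\ b\in B\}.
\end{align*}
Note that $S_\alpha$ does not record the indexing. We call the sets $c_{B,a,n}$, $x_{B,a}$ and $X_{B,b}$ the \emph{basic objects of stage $\alpha$}. They and $S_\alpha$ have canonical $\bR_\alpha$-names, and every member of $\tc(S_\alpha)$ is a basic object or lies in $V$. The whole stage is defined in $W_\alpha$ from $s_\alpha$ and $\kappa_\alpha$, without reference to $G_\alpha$.

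Call a set \emph{$\alpha$-definable} if it is definable in $W_\alpha$ from $s_\alpha$, finitely many members of $V$, and finitely many basic objects of stages below $\alpha$. As with ordinal definability, reflection makes this a first-order notion. Every element of $N_\alpha$ is $\alpha$-definable, and so is any set definable in $W_\alpha$ from $\alpha$-definable parameters.

Let us first analyze a single stage. A statement of the forcing language for $\bR_\alpha$ over $W_\alpha$ is \emph{symmetric} if the only names in it are check names, $\dot S_\alpha$, and canonical names for basic objects of stage $\alpha$. Its \emph{support} is the finite set of indices $(B,a,n)$ for which $\dot c_{B,a,n}$ is one of these names.

\begin{lemma}\label{L.step}
Work in $W_\alpha$, and let $J\of E_\alpha$ be finite.
\begin{enumerate}
\item If $p$ forces a symmetric statement with support $J$, then so does $p\restrict J$.
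\item Given fewer than $\kappa_\alpha$ many symmetric instances of a formula, all with support $J$, every $\bR_\alpha$-generic filter contains a condition with domain $J$ deciding them all.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $p\Vdash\psi$ and that some $r\leq p\restrict J$ forces $\neg\psi$. Choose a permutation $\pi$ of $E_\alpha$ that changes only last coordinates, fixes $J$ pointwise, and moves $\operatorname{dom}(p)-J$ off $\operatorname{dom}(r)$. The induced automorphism fixes every name in $\psi$. So $\pi p\Vdash\psi$, although $\pi p$ is compatible with $r$.

For (2), statement (1) shows that the conditions in $\bQ_\alpha^J$ deciding any one instance form a dense open subset of $\bQ_\alpha^J$. The forcing $\bQ_\alpha^{|J|}$ is ${<}\kappa_\alpha$-closed in $V$, and $|\bP_\alpha|<\kappa_\alpha$. By Easton's lemma \cite[lemma 15.19]{Jec03}, it is therefore ${<}\kappa_\alpha$-distributive in $W_\alpha$. So the intersection of these dense open sets is dense, and the generic filter meets it.
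\end{proof}

The next lemma will carry us through the limit stages. Write $\vec\kappa_\gamma$ for $\tup{\kappa_\eta\mid\eta<\gamma}$, which is an element of $V$.

\begin{lemma}\label{L.tail}
For each formula $\varphi$ there is a formula $\varphi^*$ such that for all $\delta\leq\gamma$ and $z\in W_\delta$,
$$W_\gamma\models\varphi(z,s_\gamma)\quad\iff\quad W_\delta\models\varphi^*(z,s_\delta,\vec\kappa_\gamma).$$
\end{lemma}

\begin{proof}
By the usual factorization of finite-support iterations, for $\alpha\leq\gamma$ the model $W_\gamma$ is a generic extension of $W_\alpha$ by the finite-support iteration $\bP_{\alpha,\gamma}$ obtained by continuing our recipe in $W_\alpha$. This forcing and its name for $s_\gamma$ are uniformly definable in $W_\alpha$ from $s_\alpha$ and $\vec\kappa_\gamma$. Let $\varphi^*(z,s_\alpha,\vec\kappa_\gamma)$ say that the trivial condition of $\bP_{\alpha,\gamma}$ forces $\varphi(\check z,\dot s_\gamma)$. The implication from right to left is then clear.

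Suppose that $W_\gamma\models\varphi(z,s_\gamma)$. For $\delta\leq\alpha\leq\gamma$, let $\Psi_\alpha$ be the assertion that $W_\alpha\models\varphi^*(z,s_\alpha,\vec\kappa_\gamma)$. Then $\Psi_\gamma$ holds. Take the least $\alpha\geq\delta$ for which $\Psi_\alpha$ holds, and suppose toward contradiction that $\alpha>\delta$.

If $\alpha=\eta+1$, then $\Psi_\alpha$ is expressed by a symmetric statement for $\bR_\eta$ with empty support. By lemma~\ref{L.step}(1) the trivial condition forces it, and so $\Psi_\eta$ holds. If $\alpha$ is a limit, then some $p$ in the generic filter for $\bP_{\delta,\alpha}$ forces $\Psi_\alpha$, and therefore forces $\varphi(\check z,\dot s_\gamma)$ as a condition of $\bP_{\delta,\gamma}$. Since supports are finite, $p\in\bP_{\delta,\eta}$ for some $\delta\leq\eta<\alpha$, and again $\Psi_\eta$ holds. Both cases contradict minimality.
\end{proof}

\begin{lemma}\label{L.descent}
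Suppose that $\beta\leq\gamma$ and that $y\in W_\beta$ has size less than $\kappa_\beta$ there. Then every $\gamma$-definable subset of $y$ is $\beta$-definable. In particular, every subset of $y$ in $\bigcup_\alpha N_\alpha$ is $\beta$-definable and belongs to $W_\beta$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. Let $Y\of y$ be $\gamma$-definable, where $\gamma>\beta$. It suffices to show that $Y$ is $\alpha$-definable for some $\beta\leq\alpha<\gamma$.

Suppose that $\gamma=\alpha+1$. Replacing the parameters in the definition of $Y$ by their canonical names, we express $z\in Y$ by a symmetric statement $\psi(\check z)$, whose support $J$ does not depend on $z$. By lemma~\ref{L.step}(2), some $q$ in the generic filter for $\bR_\alpha$ decides $\psi(\check z)$ for all $z\in y$. Hence
$$Y=\{z\in W_\alpha\mid q\Vdash\psi(\check z)\}.$$
The condition $q$ is a finite subset of $N_\alpha$, and so belongs to $N_\alpha$. The forcing $\bR_\alpha$ and the names in $\psi$ are defined from $\alpha$-definable parameters, because the indices of the basic objects of stage $\alpha$ lie in $N_\alpha$. So $Y$ is $\alpha$-definable.

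If $\gamma$ is a limit, choose $\beta\leq\alpha<\gamma$ above the stages of all the basic objects used to define $Y$. Since $Y\of W_\alpha$, lemma~\ref{L.tail} translates the definition of $Y$ into one over $W_\alpha$, with $s_\alpha$ and $\vec\kappa_\gamma$ in place of $s_\gamma$ and with the other parameters unchanged.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T.PU}]
Let $G$ be generic for the class forcing $\bP=\bigcup_\alpha\bP_\alpha$, so that $V[G]=\bigcup_\alpha W_\alpha$. Given a definable set-indexed sequence of dense classes $D_i$, there are arbitrarily large limit ordinals $\alpha$ for which every $D_i\cap\bP_\alpha$ is dense in $\bP_\alpha$, and hence predense in $\bP$. So $\bP$ is pretame. Pretame forcing satisfies the forcing theorem and preserves the axioms of $\ZFC$ other than power set, including separation and collection in the language with predicates for $V$ and $G$; see \cite[chapter 2]{Fri00}. We work in $V[G]$ and let $N=\bigcup_\alpha N_\alpha$.

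\smallskip\noindent\emph{The ranks of $N$ stabilize.}
Let $N^\xi$ be the class of elements of $N$ of rank below $\xi$. If $N^\xi$ is a set, then by collection it is included in some $N_\alpha$, and so $N^\xi=(V_\xi)^{N_\alpha}\in N$. We show by induction that it is always a set. Limit steps follow from replacement. If $N^\xi\in N$, choose $\beta$ so large that $N^\xi$ belongs to $W_\beta$ and has size less than $\kappa_\beta$ there. By lemma~\ref{L.descent}, $N^{\xi+1}$ is included in $\Pow(N^\xi)^{W_\beta}$, so it is a set by separation. The same induction with $\beta=0$ shows that $N^\xi=(V_\xi)^V$ for $\xi\leq\zeta$.

\smallskip\noindent\emph{$N$ satisfies $\ZF$.}
The transitive class $N$ inherits extensionality, foundation, pairing, union, infinity and $\Delta_0$-separation from the models $N_\alpha$. It satisfies power set because each $N^\xi$ is in $N$. By replacement in $V[G]$, the continuous hierarchy $\tup{N^\xi\mid\xi\in\Ord}$ reflects any given formula from $N$ at arbitrarily large stages. This gives separation and collection in $N$.

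\smallskip\noindent\emph{$N$ satisfies $\PU$.}
Let $B\in N$ be an atomic Boolean algebra, and choose $\alpha$ with $B\in\mathcal B_\alpha$. Consider the set $X=X_{B,1}$ added at stage $\alpha$. Since $B$ is atomic, $h(b)=X_{B,b}$ defines an embedding $h:B\to\Pow(X)^N$ in $V[G]$. We claim that it is onto.

Let $Y\of X$ be in $N$. In $W_\alpha$ the algebra $B$ has fewer than $\kappa_\alpha$ atoms, so $X$ has size less than $\kappa_{\alpha+1}$ in $W_{\alpha+1}$. By lemma~\ref{L.descent}, $Y$ is $(\alpha+1)$-definable. Thus $x_{B,a}\in Y$ is expressed by a symmetric statement $\psi(\dot x_{B,a})$, where the remaining names in $\psi$, and so also the support $J$, do not depend on $a$. By lemma~\ref{L.step}(2), a condition $q$ with domain $J$ in the generic filter decides all these statements. Let $B_0$ be the finite subalgebra of $B$ generated by those $e$ for which one of the remaining names is $\dot c_{B,e,n}$, $\dot x_{B,e}$ or $\dot X_{B,e}$.

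Suppose that $a$ and $a'$ are distinct atoms of $B$ below the same atom of $B_0$. Then neither belongs to $B_0$. For $b\in B$, let $\sigma(b)=b$ if $b$ bounds both or neither of $a$ and $a'$, and let $\sigma(b)=b\mathbin\triangle(a\vee a')$ otherwise. This is an automorphism of $B$ that exchanges $a$ with $a'$, and fixes the other atoms and all elements of $B_0$. Let $\pi$ be the automorphism of $\bR_\alpha$ exchanging the coordinates $(B,a,n)$ and $(B,a',n)$ for every $n$. It takes $\dot X_{B,b}$ to $\dot X_{B,\sigma(b)}$, and so it fixes $\dot S_\alpha$. It also fixes $q$ and the remaining names in $\psi$, while taking $\dot x_{B,a}$ to $\dot x_{B,a'}$. Therefore $x_{B,a}\in Y$ if and only if $x_{B,a'}\in Y$. It follows that $Y=X_{B,b}$ for some $b\in B_0$, as claimed.

So $h$ is an isomorphism, although it need not belong to $N$. Inside $N$, let $F_0$ be the set of finite partial isomorphisms from $B$ to $\Pow(X)$. Let $F_{\xi+1}$ consist of those members of $F_\xi$ having all the required back-and-forth extensions in $F_\xi$, and take intersections at limits. The sequence stabilizes at a family with the back-and-forth property. By induction in $V[G]$, every finite restriction of $h$ belongs to every $F_\xi$, so this family is nonempty. Thus $B$ and $\Pow(X)$ are potentially isomorphic in $N$.
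\end{proof}

\section{The inclusion relations of countable models of ZF}

A potential isomorphism in a countable model yields an actual isomorphism outside it. So the spectrum of a countable model of $\ZF+\PU$ consists of the types of all its atomic Boolean algebras, including the codes $B_x$.

\begin{theorem}\label{T.recover}
If $M$ is a countable $\omega$-standard model of $\ZF+\PU$, then
$$\Val\tup{M,\of^M}=\WF(M).$$
In particular, for countable transitive models $M$ and $N$ of $\ZF+\PU$,
$$\tup{M,\of}\cong\tup{N,\of}\quad\iff\quad M=N.$$
\end{theorem}

\begin{proof}
Every value lies in $\WF(M)$ by lemma~\ref{L.absolute}. Conversely, let $x\in\WF(M)$. By lemmas~\ref{L.coding} and~\ref{L.absolute}, the unit of $(B_x)^M$ really has level $\rank(x)+1$ and value $x$. This algebra is isomorphic to $\Pow(X)^M$ for some $X\in M$, and then $X$ has the same level and value in $\tup{M,\of^M}$. The second assertion follows because $\Val$ is an isomorphism invariant.
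\end{proof}

Even when such an $M$ is ill-founded, its inclusion relation determines $V_{\omega+\omega}^M$, and with it, for example, whether $M$ satisfies the continuum hypothesis. We can now answer question~\ref{Q.amorphous}.

\begin{corollary}\label{C.count}
If $\ZF$ has an $\omega$-standard model, then there are $2^{\aleph_0}$ countable $\omega$-standard models of $\ZF$ with amorphous sets, all with the same ordinals, whose inclusion relations are pairwise non-isomorphic. If it has none, then all its countable models have isomorphic inclusion relations.
\end{corollary}

\begin{proof}
In the first case, by passing to $L$ and to an elementary submodel, we obtain a countable $\omega$-standard $M\models\ZFC$. There are continuum many Cohen reals $r$ over $M$, and by theorem~\ref{T.PU} each $M[r]$ extends to a countable $N_r\models\ZF+\PU$ with the same ordinals. The invariant $\Val\tup{N_r,\of^{N_r}}$ is a countable set containing $r$, so continuum many distinct invariants occur. The second case is contained in \cite[corollary 6]{HK17}.
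\end{proof}

We can also say exactly which algebras appear in the spectra of $\omega$-standard models.

\begin{corollary}\label{C.local}
A countable atomic Boolean algebra is isomorphic to a power set algebra of some countable $\omega$-standard model of $\ZF$ if and only if it has a copy in some countable $\omega$-standard model of $\ZFC$. So if every real belongs to an $\omega$-standard model of $\ZFC$, then every countable atomic Boolean algebra arises in this way.
\end{corollary}

\begin{proof}
If the algebra has such a copy, apply theorem~\ref{T.PU}. Conversely, given $\Pow(X)^N$, force over $N$ to make it countable. A copy of it is then coded by a real $r$, and belongs to the model $L[r]$ of the extension.
\end{proof}

By \cite[corollary 8]{HK17}, the inclusion relation of a countable model of $\ZFC$ is also that of a model of any consistent extension of $\ZF$. The transitive models of $\PU$ behave quite differently, even when compared with models in which $\PU$ is not assumed. To see this, call a transitive set $M$ of height $\theta=M\cap\Ord$ \emph{self-coding} if $L=\tup{M,\of}$ is a model of set-theoretic mereology and
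$$\Val(L)=M,\qquad\ell(L)=\theta,\qquad\ell(b)<\theta\text{ for all }b\in M.$$
Every countable transitive model of $\ZF+\PU$ is self-coding, by lemma~\ref{L.absolute} and the proof of theorem~\ref{T.recover}.

\begin{theorem}\label{T.outer}
Let $M$ be a countable transitive model of $\ZF+\PU$, or more generally any self-coding set. If $N\models\ZF$ and $\tup{N,\of^N}\cong\tup{M,\of}$, then $N$ is isomorphic to a transitive model of the same height as $M$, in which $M$ is a definable class.
\end{theorem}

\begin{proof}
The lattice has elements with a level, so it has amorphous elements. In an $\omega$-nonstandard model, every externally infinite set has a subset of nonstandard finite size, and so can be split into two externally infinite parts. Hence $N$ is $\omega$-standard. Let $\theta$ be the height of $M$. By lemma~\ref{L.absolute}, $\theta\leq o(N)$, and $N$ knows that each $\xi<\theta$ is the level of a set.

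Suppose that $N$ has an ordinal not in $\theta$. In $N$, let $U$ be the class of ordinals $\nu$ such that every $\xi<\nu$ is the level of some set. Then $U$ includes $\theta$. If it had no further members, then the least ordinal of $N$ outside $U$ would have exactly the members of $\theta$ as its predecessors, and so would belong to $U$ after all. So there is $\nu\in U$ not in $\theta$. By collection and union, $N$ has a set $b$ with subsets of every level below $\nu$. Externally, then, $\ell(b)\geq\theta$, and $\tup{M,\of}$ has no such element.

Thus the ordinals of $N$ are exactly $\theta$, and we may take $N$ to be transitive. Then $M=\Val\tup{M,\of}=\Val\tup{N,\of}$, which by lemma~\ref{L.absolute} is the class of values as defined in $N$.
\end{proof}

Let $\mathcal K$ be the set of structures with domain $\omega$ that are isomorphic to the inclusion relation of a model of $\ZF$. It is an analytic set. Its analogue for $\ZFC$ is a single isomorphism class, and is therefore Borel. We shall use theorem~\ref{T.outer} to show that membership in $\mathcal K$ can detect ill-foundedness.

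\begin{theorem}\label{T.nonBorel}
If the heights of the countable transitive models of $\ZF$ are unbounded in $\omega_1$, then $\mathcal K$ is not Borel. In particular, it is not the class of countable models of any sentence of $L_{\omega_1,\omega}$.
\end{theorem}

The hypothesis holds, for instance, if there is an inaccessible cardinal.

\begin{proof}
Recall the back-and-forth relations between structures with distinguished finite tuples. We have $(B,\vec b)\equiv_\xi(C,\vec c)$ if the tuples have the same quantifier-free type and, for each $\eta<\xi$, every one-element extension of either tuple is $\equiv_\eta$ to some extension of the other. By induction on $\xi$, in $\ZF$, the $\equiv_\xi$-classes of Boolean algebras with tuples are indexed by a set. So in $\ZF+\PU$ the following define total ordinal-valued class functions:
\begin{enumerate}
\item[(a)] $X\mapsto\ell(\Pow(X))$;
\item[(b)] $x\mapsto$ the least rank of a set $X$ with $\Pow(X)$ potentially isomorphic to $B_x$;
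\item[(c)] $\xi\mapsto$ the least $\zeta$ such that every power set algebra is $\equiv_\xi$ to $\Pow(X)$ for some $X\in V_\zeta$.
\end{enumerate}
Fix $n$ so large that, provably in $\ZF+\PU$, whenever $V_\theta\prec_{\Sigma_n}V$, the ordinal $\theta$ is a limit above $\omega_1$ and $V_\theta$ is closed under these functions. For a countable $\omega$-standard $M\models\ZF+\PU$, let $\theta^M$ be the least $\theta$ in $M$ with $V_\theta^M\prec_{\Sigma_n}M$, and let $M^-$ be this $V_\theta^M$. We claim that
\begin{equation}\label{E.detect}
\tup{M^-,\of^M}\text{ has a copy in }\mathcal K\quad\iff\quad\theta^M\text{ is nonstandard}.\tag{$*$}
\end{equation}

Suppose that $\theta^M$ is nonstandard, and choose a nonstandard $\xi<\theta^M$. By (c), for each $X\in M$ there is $X'\in M^-$ such that $M$ thinks $\Pow(X)\equiv_\xi\Pow(X')$. Since there is no least nonstandard ordinal, the pairs of tuples that are $\equiv_\eta$ in $M$ for some nonstandard $\eta$ form a back-and-forth system. So the two algebras are isomorphic. Hence $M^-$ and $M$ have the same spectrum, and by theorem~\ref{T.spectrum} they have isomorphic inclusion relations.

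Suppose instead that $\theta=\theta^M$ is standard, so that $M^-$ is a transitive set of height $\theta$. By (a) and lemma~\ref{L.absolute}, we have $\ell(b)<\theta$ for all $b\in M^-$. So the values of elements of $M^-$ are members of $\WF(M)$ of rank below $\theta$, and thus lie in $M^-$. By (b), every $x\in M^-$ is the value of an element of $M^-$ of level $\rank(x)+1$. Therefore $M^-$ is self-coding.

If its inclusion relation had a copy in $\mathcal K$, then by theorem~\ref{T.outer}, $M^-$ would be a definable class in a transitive model of $\ZF$ of height $\theta$. Every function definable over $M^-$ with domain in $M^-$ would then have values of rank bounded below $\theta$, and so $M^-$ would satisfy replacement. It satisfies the other axioms of $\ZF$ because $\theta$ is a limit above $\omega$. But reflection in $M^-$ would now give $\theta'<\theta$ with $V_{\theta'}^M\prec_{\Sigma_n}M^-\prec_{\Sigma_n}M$, contrary to minimality. This proves~\eqref{E.detect}.

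The $\omega$-standard models of $\ZF+\PU$ with domain $\omega$ form a Borel set, and copies on $\omega$ of $\tup{M^-,\of^M}$ and of the linear order $\theta^M$ can be obtained from $M$ by Borel maps. If $\mathcal K$ were Borel, then by~\eqref{E.detect} the well-ordered $\theta^M$ would form an analytic set of well-orders. By the boundedness theorem \cite[theorem 31.2]{Kec95}, their order types would be bounded by some $\rho<\omega_1$. But our hypothesis provides a countable transitive model of $\ZF$ containing $\rho$. Pass to its $L$, force $\rho$ to be countable, and apply theorem~\ref{T.PU}. The result is a countable transitive $M\models\ZF+\PU$ with $\theta^M>\omega_1^M>\rho$, a contradiction.
\end{proof}

Theorems~\ref{T.recover} and~\ref{T.outer} show that a countable transitive model of $\ZF+\PU$ is the smallest model of $\ZF$ with its inclusion relation, and the only one satisfying $\PU$. We have not been able to decide whether there must be others.

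\begin{question}
Is there a countable model of $\ZF$ that is determined up to isomorphism, among all models of $\ZF$, by its inclusion relation?
\end{question}

\section{Uncountable models without diamond}

A model of $\ZF$ is \emph{$\omega_1$-like} if it is uncountable but each of its elements has only countably many members. A \emph{top-extension} of a model is an extension in which every new element has rank above all the old ordinals. We shall distinguish the inclusion relations of $\omega_1$-like models by recording a stationary set in a chain of recursively saturated top-extensions. This strategy is familiar from models of arithmetic; compare~\cite{Kos85,Har86}. What we need is a property of initial segments that inclusion alone can see.

Say that an element $x$ of a model of set-theoretic mereology \emph{pierces} an ideal $I$ if the elements $x\wedge a$ for $a\in I$ are all finite, in the external sense, but there is no finite bound on their sizes. Note that a model of $\ZF$ is an ideal in the inclusion relation of any top-extension.

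We use two standard facts, neither of which depends on the axiom of choice holding in the models; see~\cite{Sch80,GH10}. First, any structure in a finite language belonging to an $\omega$-nonstandard model of $\ZF$ is recursively saturated. Second, countable recursively saturated models of $\ZF$ are isomorphic if they have the same theory and the same standard system, that is, if they code the same subsets of $\omega$.

\begin{lemma}\label{L.pierce}
Every countable recursively saturated $M\models\ZF$ has proper elementary top-extensions $M'$ and $M''$, both isomorphic to $M$, such that $M$ is pierced by an element of $M'$ and by no element of $M''$.
\end{lemma}

\begin{proof}
Consider the recursive type saying that $f$ is an increasing function from $\omega$ to the ordinals and, for each formula $\varphi$, that every $V_{f(i)}$ reflects $\varphi$. It is finitely satisfiable by reflection, so it is realized by some $f\in M$. For standard $i$ let $K_i=V_{f(i)}^M$, and let $K=\bigcup_iK_i$. Since $M$ is $\omega$-nonstandard, it is a proper elementary top-extension of $K$, as well as of each $K_i$. The $K_i$ are recursively saturated, and hence so is their union $K$. All of them include $V_{\omega+1}^M$, so they have the same standard system as $M$. Therefore $K_0\cong K\cong M$.

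The range of $f$ pierces $K$, since it has exactly $i$ members in $K_i$. But no $x\in M$ pierces $K_0$. Otherwise the sizes of $x\cap a$ for $a\in V_{f(0)}^M$ would form a set in $M$ cofinal in the standard natural numbers, and the standard cut would be definable. We obtain $M'$ and $M''$ by transporting the extensions $K\prec M$ and $K_0\prec M$ along the isomorphisms.
\end{proof}

\begin{theorem}\label{T.omega1}
Every consistent theory $T\supseteq\ZF$ in the language of set theory has $2^{\aleph_1}$ many $\omega_1$-like models whose inclusion relations are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
For each $Z\of\omega_1$, build a continuous chain $\tup{M^Z_\alpha\mid\alpha<\omega_1}$ of countable recursively saturated models of $T$. At successors, use lemma~\ref{L.pierce} to choose a proper elementary top-extension $M^Z_{\alpha+1}$ containing an element that pierces $M^Z_\alpha$ if and only if $\alpha\in Z$. At limits take unions, which preserve recursive saturation. The union $M^Z$ of the chain is an $\omega_1$-like model of $T$.

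Suppose that $x\in M^Z$ pierces $M^Z_\alpha$, and let $\nu$ be an ordinal of $M^Z_{\alpha+1}$ not in $M^Z_\alpha$. Then $x\cap V_\nu$ belongs to $M^Z_{\alpha+1}$ and also pierces $M^Z_\alpha$. So $M^Z_\alpha$ is pierced in $M^Z$ exactly when $\alpha\in Z$.

An isomorphism between the inclusion relations of $M^Z$ and $M^{Z'}$ carries $M^Z_\alpha$ onto $M^{Z'}_\alpha$ for a closed unbounded set of $\alpha$, and it preserves piercing. So if there is one, then $Z\mathbin\triangle Z'$ is nonstationary. Now partition $\omega_1$ into $\aleph_1$ stationary sets, and let $Z$ range over the $2^{\aleph_1}$ unions of pieces. Any two of these have stationary symmetric difference, and so the corresponding inclusion relations are pairwise non-isomorphic.
\end{proof}

\end{document}
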